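\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\M}{\mathcal{M}(\R)}
\newcommand{\Ms}{\mathcal{M}^{sym}(\R)}

\begin{document}

\title{A short proof of the Boolean logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ebron and Pan established a hierarchy of functional inequalities for Boolean entropy, centred on a logarithmic Sobolev inequality for the Microstates Fisher information. We derive this inequality from $2ab\le a^2+b^2$ and $|\tanh t|\le |t|$. The argument uses no Boolean convolution, semigroup or approximation. It applies to every probability measure on the line and computes the deficit exactly. We also prove the rest of the hierarchy, and show that the HWI inequality fails for the Microstates Fisher information.
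\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Boolean entropy and Fisher information.}
In Boolean probability, the role of the Gaussian is played by the Rademacher law $\rb=\frac12\delta_{-1}+\frac12\delta_1$ \cite{SW}. The corresponding entropy, which Pan obtained from large deviations of random matrices (see the account in \cite{CP}), is $\Gamma(\mu)=\int\log|x|\,d\mu(x)$. C\'ebron and Pan \cite{CP} associated with it the Microstates Fisher information
\[
\Psi(\mu)=\iint\frac{\log x^2-\log y^2}{x^2-y^2}\,d\mu(x)d\mu(y),
\]
together with versions $\Gamma(\mu|\rb)$ and $\Psi(\mu|\rb)$ relative to $\rb$. They also introduced Non-microstates quantities $\Gamma^*$, $\Psi^*$ and a Stein discrepancy $D^*$. All definitions are recalled below.

\medskip
\noindent\textbf{Functional inequalities.}
The central result of \cite{CP} compares these quantities, for symmetric $\mu$, through the six inequalities
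\begin{gather*}
W_2(\mu,\rb)^2\le 2\Gamma(\mu|\rb)\le\Psi(\mu|\rb)\le\Psi^*(\mu|\rb),\\
2\Gamma(\mu|\rb)\le2\Gamma^*(\mu|\rb)\le\Psi^*(\mu|\rb),\qquad W_2(\mu,\rb)\le D^*(\mu|\rb),
\end{gather*}
and two refinements, HWI and HSI. Seven of the eight reduce to estimates in one real variable and to the Jensen or Cauchy--Schwarz inequality. The difficulty lies in the remaining one, the \emph{Microstates logarithmic Sobolev inequality} (LSI)
\[
2\Gamma(\mu|\rb)\le\Psi(\mu|\rb).
\]
It compares a linear functional of $\mu$ with a quadratic one, and the corresponding pointwise inequality between the integrands is false.

Two arguments for the LSI appear in \cite{CP}. The first optimizes over dilations, replaces the kernel of $\Psi$ by $2/(x^2+y^2)$, and reduces by approximation to a lemma on finitely many points. That lemma is false (Remark~\ref{rem:lemma}). The second \cite[Remark~1.18]{CP} does not use the lemma and covers compactly supported measures. It follows the route of Stam \cite{Stam} and differentiates the entropy power inequality along the Boolean heat flow. It therefore rests on the de Bruijn identity, on the Blachman--Stam and Shannon--Stam inequalities, and on the monotonicity of $\Psi$. Pan \cite{Pan} has since given a much shorter treatment of the monotonicity and of the Stam inequality. The second argument, with these improvements, is the simplest earlier proof known to us.

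Our proof needs none of these results. Since $\Psi$ is a squared $L^2$ norm, it lies above its tangent at $\rb$. The tangent is linear in $\mu$, and it can be compared with the entropy pointwise. The $L^2$ formula for $\Psi$ is not new: it appears in \cite[proof of Proposition~1.8]{CP} and is used throughout \cite{Pan}. The pointwise comparison is the classical inequality between the logarithmic and arithmetic means \cite{Carlson}, which \cite{CP} applies to the pair $(x^2,y^2)$. Our contribution is to linearize first, so that it is needed only for the pair $(x^2,1)$.

\subsection*{Organisation of the paper}
Sections~\ref{sec:def} and~\ref{sec:LSI} contain the whole proof of the LSI. In Section~\ref{sec:mono}, we record the monotonicity of $\Psi$ in the central limit theorem, following \cite{Pan}. The other seven inequalities are proved in Sections~\ref{sec:nonmicro} and~\ref{sec:stein}. Section~\ref{sec:nonmicro} also contains the counterexample to a Microstates HWI inequality.

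\subsection*{Notations}
We write $\M$ for the probability measures on $\R$ and $\Ms$ for the symmetric ones. Given $\mu\in\M$, we let $X$ be a classical random variable with law $\mu$, and we put $U=X^2$. We use the conventions $1/0=-\log 0=+\infty$.

\section{The Microstates approach}

\subsection{Boolean entropy and Fisher information}\label{sec:def}
For $u,v\ge0$, let
\[
k(u,v):=\int_0^\infty\frac{ds}{(u+s)(v+s)}.
\]
By partial fractions, $k(u,v)=\frac{\log u-\log v}{u-v}$ for distinct $u,v>0$. Moreover $k(u,u)=1/u$, and $k(u,v)=+\infty$ when $uv=0$.

\begin{definition}[\cite{CP}]
For $\mu\in\M$, set $\Psi(\mu):=\iint k(x^2,y^2)\,d\mu(x)d\mu(y)\in(0,+\infty]$ and
\[
\Gamma(\mu|\rb):=\tfrac12\,\E[U-1-\log U],\qquad \Psi(\mu|\rb):=\Psi(\mu)+\E[U]-2.
\]
\end{definition}

Since $u-1-\log u\ge0$, these quantities are defined for every $\mu$, possibly with the value $+\infty$. Put $h_\mu(s):=\E\big[\frac1{U+s}\big]$ for $s>0$. Tonelli's theorem gives
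\begin{equation}\label{eq:L2}
\Psi(\mu)=\int_0^\infty h_\mu(s)^2\,ds,\qquad \E[k(U,1)]=\int_0^\infty\frac{h_\mu(s)}{1+s}\,ds.
\end{equation}

\subsection{The logarithmic Sobolev inequality}\label{sec:LSI}
The classical inequality is due to Gross \cite{Gross} and the free one to Voiculescu \cite{Voi}. The Boolean one is \cite[Theorem~1.16]{CP}, where $\mu$ is taken symmetric with finite variance.

\begin{theorem}[LSI]\label{thm:LSI}
For every $\mu\in\M$, we have $2\Gamma(\mu|\rb)\le\Psi(\mu|\rb)$.
\end{theorem}

\begin{proof}
Integrate the inequality $h_\mu(s)^2+\frac1{(1+s)^2}\ge\frac{2h_\mu(s)}{1+s}$ over $s>0$. By \eqref{eq:L2}, this gives
\begin{equation}\label{eq:tangent}
\Psi(\mu)+1\ge2\,\E[k(U,1)].
\end{equation}
Next, for $u=e^{2t}\ne1$,
\begin{equation}\label{eq:tanh}
2k(u,1)+\log u=\frac{u+1}{u-1}\log u=\frac{2t}{\tanh t}>2.
\end{equation}
Hence $2k(u,1)\ge2-\log u$ for all $u\ge0$, the cases $u=0$ and $u=1$ being equalities. Therefore
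\[
\Psi(\mu|\rb)\ge\E[2k(U,1)+U-3]\ge\E[U-1-\log U]=2\Gamma(\mu|\rb).\qedhere
\]
\end{proof}

Keeping track of what was discarded in the two steps turns the theorem into an identity.

\begin{corollary}[Deficit]\label{cor:deficit}
If $\Psi(\mu|\rb)<+\infty$, then
\[
\Psi(\mu|\rb)-2\Gamma(\mu|\rb)=\int_0^\infty\Big(h_\mu(s)-\frac1{1+s}\Big)^2ds+\E\big[(U+1)k(U,1)-2\big].
\]
Both terms on the right are nonnegative, and their sum vanishes if and only if $\mu(\{-1,1\})=1$. In particular, $\rb$ is the only symmetric measure for which the two sides of the LSI are finite and equal.
\end{corollary}

\begin{proof}
The variables $U$, $k(U,1)$ and $\log U$ are integrable, by the hypothesis, \eqref{eq:tangent} and Theorem~\ref{thm:LSI} respectively. By \eqref{eq:L2}, the first term equals $\Psi(\mu)+1-2\E[k(U,1)]$. The second equals $\E[2k(U,1)+\log U-2]$. Their sum is $\Psi(\mu)-1+\E[\log U]$, which is the left-hand side. By \eqref{eq:tanh}, the second term is positive unless $U=1$ almost surely, and in that case both terms vanish.
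\end{proof}

The constant in the LSI is optimal. Indeed, if $U$ is equal to a constant $a$, the ratio of the two sides is $(a-1-\log a)/(a+a^{-1}-2)$, which tends to $1$ as $a\to\infty$.

\begin{remark}\label{rem:lemma}
Written in homogeneous form, \cite[Lemma~1.17]{CP} asserts that
\[
(x_1\cdots x_n)^{1/n}\cdot\frac1{n^2}\sum_{i,j=1}^n\frac2{x_i+x_j}\ge1\qquad\text{for all }x_1,\dots,x_n>0.
\]
Take $x_1=1/n$ and $x_2=\dots=x_n=1$. The double sum is at most $(n-1)^2+4(n-1)+n<n^2+3n$, and $n^{1/n}\ge1+\frac{\log n}n$. The left-hand side is thus smaller than $(n+3)/(n+\log n)$, which is less than $1$ for $n\ge21$. So the comparison of means loses too much when it is applied before the linearization \eqref{eq:tangent}.
\end{remark}

\subsection{Monotonicity in the central limit theorem}\label{sec:mono}
Formula \eqref{eq:L2} also yields the other main property of $\Psi$, namely \cite[Theorem~1.6]{CP}. Nothing else in this paper depends on it. The argument is essentially that of \cite[Section~2.4]{Pan}, to which we add the case of equality.

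Let $G_\mu(z)=\int(z-x)^{-1}d\mu(x)$ and $K_\mu(z)=z-1/G_\mu(z)$ for $\Im z>0$. The Boolean convolution is defined by $K_{\mu\uplus\nu}=K_\mu+K_\nu$ \cite{SW}. It commutes with the reflection $x\mapsto-x$, so it preserves symmetry. Let $\mu_n$ be the image of $\mu^{\uplus n}$ under $x\mapsto x/\sqrt n$.

\begin{theorem}[Monotonicity]
Let $\mu\in\Ms$ and $n>m\ge1$. Then $\Psi(\mu_n)\le\Psi(\mu_m)$. If $\Psi(\mu)=+\infty$, both sides are infinite. Otherwise, equality holds if and only if $\mu=\frac12\delta_{-a}+\frac12\delta_a$ for some $a\ne0$.
\end{theorem}

\begin{proof}
By symmetry, $G_\mu(i\sqrt s)=-i\sqrt s\,h_\mu(s)$. Hence the nonnegative function
\[
r_\mu(s):=\frac1{h_\mu(s)}-s=i\sqrt s\,K_\mu(i\sqrt s)
\]
is additive under $\uplus$. Dilating $\mu$ by $c$ changes it into $c^2r_\mu(s/c^2)$. Thus $r_{\mu_n}(s)=r_\mu(ns)$, and
\begin{equation}\label{eq:mun}
\Psi(\mu_n)=\int_0^\infty\frac{ds}{(s+r_\mu(ns))^2}.
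\end{equation}
Two decreasing functions of $U$ have nonnegative covariance. So, for $0<s<t$,
\[
h_\mu(s)-h_\mu(t)=(t-s)\,\E\Big[\frac1{(U+s)(U+t)}\Big]\ge(t-s)\,h_\mu(s)h_\mu(t),
\]
with strict inequality unless $U$ is constant. After division by $h_\mu(s)h_\mu(t)$, this says that $r_\mu$ is strictly increasing if $U$ is not constant, and constant if $U$ is. The inequality and its equality case now follow from \eqref{eq:mun}; the value $a=0$ is excluded because $\Psi(\delta_0)=+\infty$. Finally, a change of variable gives $n\Psi(\mu_n)=\int_0^\infty(s/n+r_\mu(s))^{-2}ds\ge\Psi(\mu)$, which settles the infinite case.
\end{proof}

\section{The Non-microstates approach}\label{sec:nonmicro}

\subsection{Functional inequalities}

\begin{definition}[\cite{CP}]
For $\mu\in\M$, set
\[
\Gamma^*(\mu|\rb):=\tfrac12\big(\E[U]-1+\log\E[U^{-1}]\big),\qquad
\Psi^*(\mu|\rb):=\E[U+U^{-1}-2]=\E\Big[\frac{(U-1)^2}U\Big].
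\]
\end{definition}

We put $R=|X|$ and $W(\mu):=\E[(R-1)^2]^{1/2}$. For symmetric $\mu$, this is the Wasserstein distance $W_2(\mu,\rb)$. Indeed, any coupling of $X$ with $B\sim\rb$ satisfies $|X-B|\ge|R-1|$, and equality holds when $X=BR$ with $B$ independent of $R$. The proofs of the next two statements follow \cite{CP}, apart from the use of \eqref{eq:L2}.

\begin{proposition}\label{prop:chain}
For every $\mu\in\M$,
\[
W(\mu)^2\le2\Gamma(\mu|\rb)\le2\Gamma^*(\mu|\rb)\le\Psi^*(\mu|\rb)\qquad\text{and}\qquad\Psi(\mu|\rb)\le\Psi^*(\mu|\rb).
\]
\end{proposition}

\begin{proof}
The first and third inequalities are $\log a\le a-1$, applied with $a=R$ and with $a=\E[U^{-1}]$. The second is trivial if $\E[U]$ or $\E[U^{-1}]$ is infinite. Otherwise it is Jensen's inequality $\E[\log U^{-1}]\le\log\E[U^{-1}]$. For the last one, \eqref{eq:L2} gives $\Psi(\mu)\le\int_0^\infty\E[(U+s)^{-2}]\,ds=\E[U^{-1}]$.
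\end{proof}

The following refinement is modelled on the inequality of Otto and Villani \cite{OV}.

\begin{theorem}[HWI inequality]
If $\E[U]<+\infty$, then
\[
2\Gamma(\mu|\rb)\le2W(\mu)\sqrt{\Psi^*(\mu|\rb)}-W(\mu)^2\le\Psi^*(\mu|\rb).
\]
\end{theorem}

\begin{proof}
If $\Psi^*(\mu|\rb)=+\infty$, then $W(\mu)>0$ and there is nothing to prove. Otherwise $R>0$ almost surely, and $-\log R\le R^{-1}-1$ can be rewritten as
\[
(R^2-1-2\log R)+(R-1)^2\le2(R-1)(R-R^{-1}).
\]
Taking expectations and applying the Cauchy--Schwarz inequality gives the first bound. The second is $2ab-a^2\le b^2$.
\end{proof}

\subsection{Failure of the Microstates HWI inequality}
The conclusion of \cite{CP} anticipates an inequality of HWI type with $\Psi$ in place of $\Psi^*$. The measures of Remark~\ref{rem:lemma} rule out the Otto--Villani form of such an inequality, whatever the constants.

\begin{proposition}\label{prop:noHWI}
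There is no constant $C$ such that every compactly supported $\mu\in\Ms$ satisfies
\[
\Gamma(\mu|\rb)\le C\Big(W_2(\mu,\rb)\sqrt{\Psi(\mu|\rb)}+W_2(\mu,\rb)^2\Big).
\]
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1$ and $\ell=\log(1/\varepsilon)$. Take the symmetric measure $\mu$ for which $U=\varepsilon$ with probability $\varepsilon$, and $U=1$ otherwise. Then $\E[U]=1-\varepsilon+\varepsilon^2$ and $\Psi(\mu)=(1-\varepsilon)^2+2\varepsilon\ell+\varepsilon$. Consequently,
\[
\Gamma(\mu|\rb)=\tfrac12\varepsilon(\ell-1+\varepsilon),\qquad
\Psi(\mu|\rb)=2\varepsilon(\ell-1+\varepsilon),\qquad
W_2(\mu,\rb)^2=\varepsilon(1-\sqrt\varepsilon)^2.
\]
The inequality would imply $\frac12(\ell-1)\le C(\sqrt{2\ell}+1)$, which is false for small $\varepsilon$.
\end{proof}

\section{The Stein discrepancy}\label{sec:stein}

\begin{definition}[\cite{CP}]
For $\mu\in\M$, set $D^*(\mu|\rb):=\E[(U-1)^2]^{1/2}$.
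\end{definition}

The last two inequalities of the hierarchy are the Boolean forms of those of Ledoux, Nourdin and Peccati \cite{LNP}. The pointwise bound \eqref{eq:HSIpoint} below also occurs in \cite{CP}, inside an optimization over an auxiliary parameter. Jensen's inequality makes that optimization unnecessary.

\begin{theorem}[WS and HSI inequalities]
Let $\mu\in\M$ and $D=D^*(\mu|\rb)$. Then $W(\mu)\le D$ and
\[
2\Gamma(\mu|\rb)\le D^2\log\Big(1+\frac{\Psi^*(\mu|\rb)}{D^2}\Big)\le\Psi^*(\mu|\rb),
\]
where the middle term is read as $0$ if $D=0$ and as $\Psi^*(\mu|\rb)$ if $D=+\infty$.
\end{theorem}

\begin{proof}
The first claim follows from $|R-1|\le|R^2-1|$. For the second, the case $D=0$ is trivial and the case $D=+\infty$ is in Proposition~\ref{prop:chain}. We may thus assume that $0<D<+\infty$ and $\Psi^*(\mu|\rb)<+\infty$. For $u>0$,
\begin{equation}\label{eq:HSIpoint}
u-1-\log u=\int_0^1\frac{(u-1)^2}{u+(1-t)/t}\,dt\le\int_0^1\frac{(u-1)^2}{u+1-t}\,dt=(u-1)^2\log\Big(1+\frac1u\Big).
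\end{equation}
Under the probability measure with density $(U-1)^2/D^2$, the mean of $1/U$ is $\Psi^*(\mu|\rb)/D^2$. Taking expectations in \eqref{eq:HSIpoint} and applying Jensen's inequality for this measure gives the first bound. The second is $\log(1+a)\le a$.
\end{proof}

\section*{Conclusion and outlook}
The Microstates LSI comes down to completing one square and comparing two means, and the other seven inequalities of \cite{CP} take a few lines each. For non-symmetric laws, the de Bruijn identity leads in \cite{CP} to a different Fisher information, which we have not considered. Proposition~\ref{prop:noHWI} leaves open whether a Microstates HWI inequality holds with another transport cost, one that penalizes mass near the origin more heavily.

\end{document}
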